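\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\nsp}{NSP}

\title{A Short Proof of the Network Satisfaction Dichotomy for Symmetric Relation Algebras with a Flexible Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
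Bodirsky and Kn\"auer solved Hirsch's Really Big Complexity Problem for finite symmetric relation algebras with a flexible atom: the network satisfaction problem is in P if a conservative Siggers operation preserves the allowed triples, and it is NP-complete otherwise. We give a short proof of this theorem that needs no Ramsey theory, no canonisation, and no injective polymorphisms. Its main tool is a digraph on the pairs of atoms, adapted from work of Hell and Rafiey on list homomorphisms. Closed sets in this digraph give binary polymorphisms of the atom structure, and walks give explicit gadgets. As in the original proof, we rely on Bulatov's dichotomy for conservative finite-domain constraint satisfaction problems.
\end{abstract}

\section{Introduction}

Many formalisms for qualitative reasoning about time and space can be described by a finite \emph{relation algebra} $\bA$. The associated \emph{network satisfaction problem} $\nsp(\bA)$ asks whether finitely many binary constraints, taken from $\bA$, can be met simultaneously in some representation of $\bA$. The task of determining the complexity of this problem for all $\bA$ is Hirsch's \emph{Really Big Complexity Problem}~\cite{Hirsch}. Since $\nsp(\bA)$ can even be undecidable~\cite{HirschUnd}, work has concentrated on special classes, such as algebras with few atoms~\cite{FourAtoms}.

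One large class consists of the symmetric algebras with a \emph{flexible atom}, an atom that may form a triangle with any two non-identity atoms. All other triangles of non-identity atoms can be allowed or forbidden at will. Bodirsky and Kn\"auer obtained the following classification.

\begin{theorem}[\cite{BK}]\label{thm:main}
Let $\bA$ be a finite symmetric representable relation algebra that has a flexible atom, and write $A_0$ for its set of atoms.
\begin{itemize}
\item If the allowed triples of $\bA$ are preserved by an operation $f\colon A_0^6\to A_0$ such that
$$f(x_1,\dots,x_6)\in\{x_1,\dots,x_6\}\quad\text{and}\quad f(x,x,y,y,z,z)=f(y,z,x,z,x,y)$$
for all arguments, then $\nsp(\bA)$ is in P.
\item If there is no such operation, then $\nsp(\bA)$ is NP-complete.
\end{itemize}
\end{theorem}

The difficulty lies in the second item, where hardness has to be transferred from a finite structure $\fO$ on the atoms to an infinite representation $\fB$. In~\cite{BK} this is done in three stages. A binary injective polymorphism is obtained from a result of Mottet and Pinsker~\cite{MP}. The Ne\v{s}et\v{r}il--R\"odl theorem~\cite{NR} and canonisation~\cite{BP} are then applied three times, over an ordered expansion of $\fB$. Finally, an Independence Lemma supplies primitive positive formulas of unknown shape, which are repaired and combined in a case analysis. We know of no other proof. The recent dichotomy for the related problem of colouring edges without forbidden cliques~\cite{BFHP} also relies on Ramsey theory.

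The proof in this article needs none of the three stages. Apart from the NP-hardness of 3-colourability and of positive 1-in-3-SAT, it uses only Fra\"iss\'e's theorem and the three standard results in Section~\ref{sec:ua}. All four are used in~\cite{BK} as well.

\subsection{Proof Strategy}

If the first item does not apply, then there are two atoms $a,b$ on which all polymorphisms of $\fO$ are projections. We define a digraph on the pairs of atoms whose arcs are implications that a single triangle enforces. Every set closed under arcs gives a binary polymorphism of $\fO$, and therefore $(a,b)$ and $(b,a)$ lie in a common strong component $C$.

A walk in the digraph translates into a fan of triangles. If the identity atom occurs in $C$, then one fan expresses ``$x=y$ or $x=y'$'', which encodes 3-colourability. Otherwise, fans show that every polymorphism of $\fB$ induces a Boolean operation on the pairs in $C$. A majority or minority operation induced in this way can be turned into a polymorphism of $\fO$ by a simple rule: among the values that occur for a triple of atoms, take the leftmost one. This is excluded by the choice of $a$ and $b$. Post's theorem then leaves only projections, and hardness follows.

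\subsection{Organisation of the Article}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:flex} contains the routine part of the proof, including tractability; it follows~\cite{BK}, and we give the arguments to be self-contained. The new proof of hardness occupies Sections~\ref{sec:digraph}--\ref{sec:proof}. In Section~\ref{sec:connection} we explain which ideas come from earlier work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relation Algebras and Networks}

A \emph{representation} of an algebra $\bA=(A;\cup,\bar{\ },0,1,\id,{}^\smile,\circ)$ interprets the elements of $A$ as distinct binary relations on some set. It is required that $1$ is an equivalence relation, $0$ is empty, $\id$ is equality, and the operations are union, complement within $1$, converse, and composition. A \emph{representable relation algebra} is an algebra that has a representation. All relation algebras in this article are finite and representable.

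We write $\leq$ for inclusion. The minimal non-zero elements are the \emph{atoms}; they form the set $A_0$, and they partition $1$. A triple $(c,d,e)$ of atoms is \emph{allowed} if $e\leq c\circ d$, and \emph{forbidden} otherwise. The set of allowed triples is denoted by $H$. The algebra is \emph{symmetric} if $c^\smile=c$ for all $c\in A$. In this case the allowed triples are the triples of sides of (possibly degenerate) triangles in a representation, so $H$ is invariant under permuting coordinates. The algebra is \emph{integral} if $\id$ is an atom; then $(\id,c,d)\in H$ if and only if $c=d$. An atom $s\not\leq\id$ is \emph{flexible} if $s\leq c\circ d$ for all $c,d\not\leq\id$.

An \emph{$\bA$-network} consists of a finite set $V$ and a partial map $\ell\colon V^2\to A$. It is \emph{satisfiable in} a representation if $V$ can be mapped to its domain so that every labelled pair $(x,y)$ is sent into the relation $\ell(x,y)$. The problem $\nsp(\bA)$ asks whether a given network is satisfiable in some representation.

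\subsection{The Universal-Algebraic Approach}\label{sec:ua}

A formula is \emph{primitive positive (pp)} if it is built from atomic formulas by conjunction and existential quantification. For a structure $\fB$ with finite relational signature, $\csp(\fB)$ asks whether a given pp-sentence is true in $\fB$. Adding a pp-definable relation to $\fB$ changes this problem only up to polynomial-time reductions. A \emph{polymorphism} of $\fB$ is a homomorphism $\fB^n\to\fB$. The polymorphisms preserve all pp-definable relations, and they form a \emph{clone}: they include the projections and are closed under composition. A structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms.

\begin{theorem}[\cite{BN}]\label{thm:BN}
In a countable homogeneous structure with finite relational signature, every relation that is preserved by all polymorphisms is pp-definable.
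\end{theorem}

An operation is \emph{conservative} if it always returns one of its arguments. It is a \emph{Siggers operation} if it satisfies the identity in Theorem~\ref{thm:main}.

\begin{theorem}[\cite{Bulatov,Siggers}]\label{thm:Bulatov}
Let $\fO$ be a finite structure with finite relational signature whose polymorphisms are all conservative. If $\fO$ has a Siggers polymorphism, then $\csp(\fO)$ is in P. Otherwise, there are distinct elements $a,b$ such that every polymorphism of $\fO$ restricts to a projection on $\{a,b\}$.
\end{theorem}

On a triple that is a permutation of $(x,x,y)$, the \emph{majority} operation returns $x$ and the \emph{minority} operation returns $y$. We use these two operations on triples with a repeated entry over any set.

\begin{theorem}[\cite{Post}]\label{thm:Post}
A clone of conservative operations on $\{0,1\}$ that contains none of $\min$, $\max$, majority, and minority consists of projections.
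\end{theorem}

\section{Relation Algebras with a Flexible Atom}\label{sec:flex}

From now on, $\bA$ is symmetric and $s$ is a flexible atom of $\bA$.

\subsection{Reduction to Integral Algebras}

\begin{lemma}\label{lem:integral}
If Theorem~\ref{thm:main} holds for integral algebras, then it holds in general.
\end{lemma}
\begin{proof}
For every atom $c$ there is an atom $e_c\leq\id$ with $c\leq e_c\circ c$. In a representation, this says that $(x,x)\in e_c$ for every point $x$ that occurs in a pair from $c$. If $c\not\leq\id$, then $s\leq c\circ c$ implies $e_c=e_s$. Call the atoms below $\id$ other than $e_s$ \emph{isolated}. A point whose loop lies in an isolated atom $e$ is related to no other point, so the only allowed triple containing $e$ is $(e,e,e)$. Deleting these points from any representation of $\bA$ gives a representation of an integral symmetric algebra $\bA'$ on the non-isolated atoms, in which $s$ is flexible. Conversely, adding one point for each isolated atom turns a representation of $\bA'$ into one of $\bA$.

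Hence an $\bA'$-network is satisfiable if and only if it is satisfiable as an $\bA$-network. An $\bA$-network is satisfiable if and only if the following $\bA'$-network is: discard each connected component whose labels all lie above a common isolated atom, and remove the isolated atoms from the remaining labels. So $\nsp(\bA)$ and $\nsp(\bA')$ are equivalent under polynomial-time many-one reductions.

An operation $f$ as in Theorem~\ref{thm:main} for $\bA$ restricts to one for $\bA'$. Conversely, order the isolated atoms, and extend an operation for $\bA'$ by returning the least isolated argument whenever there is one. The extension is a Siggers operation, since both sides of the identity have the same set of arguments. It preserves $H$, since in any list of allowed triples the same isolated atoms occur in each coordinate.
\end{proof}

For the rest of the article we assume that $\bA$ is integral.

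\subsection{The Normal Representation}

Consider the finite complete graphs whose edges are coloured by atoms other than $\id$ so that all triangles are allowed. A partial colouring without a forbidden triangle can always be completed, by giving the colour $s$ to the remaining edges. Hence this class has the amalgamation property. By Fra\"iss\'e's theorem (see~\cite{Hodges}), it is the class of finite substructures, up to isomorphism, of a countable homogeneous edge-coloured complete graph. Let $B$ be the vertex set of this graph. We write $\at{x,y}$ for the colour of the edge $xy$ and put $\at{x,x}:=\id$. The following properties hold.
\begin{itemize}
\item[(B1)] For all $x,y,z\in B$ the triple $(\at{x,y},\at{x,z},\at{y,z})$ is allowed.
\item[(B2)] Add finitely many new points to a finite set $U\subseteq B$, and prescribe colours other than $\id$ for some edges that contain a new point. If this creates no forbidden triangle, then the new points can be realised by distinct elements of $B\setminus U$.
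\item[(B3)] If $(c,d,e)\in H$ and $\at{x,y}=c$, then there is $z\in B$ with $\at{x,z}=d$ and $\at{y,z}=e$.
\end{itemize}
Property (B1) is clear. For (B2), complete the colouring with $s$ and use homogeneity. For (B3), take $z=x$ if $d=\id$, take $z=y$ if $e=\id$, and use (B2) otherwise. By (B1) and (B3), the relations $\{(x,y)\mid\at{x,y}\leq c\}$, for $c\in A$, form a homogeneous representation $\fB$ of $\bA$, its \emph{normal representation}.

The \emph{type} of a pair $x,y\in B^n$ is the tuple $(\at{x_1,y_1},\dots,\at{x_n,y_n})$. For $t\in A_0^n$ let $[t]$ be the set of entries of $t$. For an $n$-ary polymorphism $f$ of $\fB$ we define
$$F_f(t):=\{\at{f(x),f(y)}\mid \text{the pair $x,y\in B^n$ has type $t$}\}.$$
This is a non-empty subset of $[t]$, because $f$ preserves the union of the atoms in $[t]$.

\subsection{Polynomial-time Tractability}

The \emph{atom structure} $\fO$ has domain $A_0$, the ternary relation $H$, and all subsets of $A_0$ as unary relations. Its polymorphisms are exactly the conservative operations that preserve $H$.

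\begin{proposition}\label{prop:easy}
A network is satisfiable if and only if it is satisfiable in $\fB$, so $\nsp(\bA)$ and $\csp(\fB)$ are polynomial-time equivalent. Moreover, $\nsp(\bA)$ reduces in polynomial time to $\csp(\fO)$, and in particular lies in NP.
\end{proposition}
\begin{proof}
Given a network $(V;\ell)$, ask for a symmetric map $\lambda\colon V^2\to A_0$ such that $\lambda\leq\ell$ wherever $\ell$ is defined, $\lambda(x,x)=\id$, and $(\lambda(x,y),\lambda(x,z),\lambda(y,z))\in H$ for all $x,y,z\in V$. This is an instance of $\csp(\fO)$.

If the network is satisfied in some representation, let $\lambda(x,y)$ be the atom that contains the image of $(x,y)$, or $s$ if this image is outside $1$. A triangle with one side outside the equivalence relation $1$ has two such sides, and $(s,s,c)\in H$ for every atom $c$. So $\lambda$ is a solution. Conversely, given a solution $\lambda$, identify $x$ and $y$ whenever $\lambda(x,y)=\id$. The result is a well-defined coloured complete graph without forbidden triangles, so the network is satisfiable in $\fB$. Finally, networks are pp-sentences, and a pp-sentence becomes a network by intersecting all constraints on the same pair of variables.
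\end{proof}

\section{The Pair Digraph}\label{sec:digraph}

In this section we construct binary polymorphisms of $\fO$ from a digraph.

\begin{definition}
The \emph{pair digraph} has vertex set $A_0^2$. It has an arc $(c,d)\to(c',d')$ if there are atoms $p$ and $q$, called \emph{witnesses}, such that
$$(c,c',p),\ (d,d',q)\in H\qquad\text{and}\qquad(c,d',p),\ (c,d',q)\notin H.$$
\end{definition}

The witnesses may coincide. No arc starts or ends in a pair $(c,c)$. Exchanging $p$ and $q$ shows that the digraph is \emph{skew-symmetric}: if $(c,d)\to(c',d')$, then $(d',c')\to(d,c)$.

\begin{lemma}\label{lem:closed}
Let $X\subseteq A_0^2$ be a set that no arc leaves. Put $g_X(c,d):=c$ if $(c,d)\in X$, and $g_X(c,d):=d$ otherwise. Then $g_X$ is a polymorphism of $\fO$.
\end{lemma}
\begin{proof}
Let $(c_1,c_2,c_3),(d_1,d_2,d_3)\in H$. We claim that
\begin{equation}\label{eq:mix}
(c_1,d_2,d_3)\notin H\quad\Longrightarrow\quad(c_1,d_1)\to(c_k,d_k)\text{ for some }k\in\{2,3\}.
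\end{equation}
Indeed, if $(c_1,d_2,c_3)\notin H$, take $k=2$ with witnesses $p=c_3$ and $q=d_3$. Otherwise, take $k=3$ with witnesses $p=q=d_2$.

If $X$ contains all or none of the three pairs $(c_i,d_i)$, then $g_X$ returns one of the two given triples. If it contains exactly one, say the first, then $g_X$ returns $(c_1,d_2,d_3)$, which is allowed by~\eqref{eq:mix}. If it contains exactly two, say the last two, then $g_X$ returns $(d_1,c_2,c_3)$. Were this triple forbidden, \eqref{eq:mix} would give an arc $(d_1,c_1)\to(d_k,c_k)$ with $k\in\{2,3\}$. By skew-symmetry, the arc $(c_k,d_k)\to(c_1,d_1)$ would then leave $X$.
\end{proof}

\begin{corollary}\label{cor:component}
Let $a,b$ be distinct atoms such that every polymorphism of $\fO$ restricts to a projection on $\{a,b\}$. Then $(a,b)$ and $(b,a)$ lie in the same strong component $C$ of the pair digraph, and $(c,d)\in C$ implies $(d,c)\in C$.
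\end{corollary}
\begin{proof}
Let $X$ be the set of pairs reachable from $(a,b)$, including $(a,b)$. Then $g_X(a,b)=a$, hence $g_X(b,a)=b$, and hence $(b,a)\in X$. In the same way $(a,b)$ is reachable from $(b,a)$. The last statement follows from skew-symmetry.
\end{proof}

\section{Fans and How To Use Them}\label{sec:fans}

Let $W$ be a walk $(c_0,d_0)\to\dots\to(c_k,d_k)$ with $k\geq1$, and let $p_j,q_j$ be witnesses for its $j$-th arc. The \emph{fan} of $W$ is the pp-formula
$$\varphi_W(x,y_0,y_k):=\exists y_1,\dots,y_{k-1}\Big(\bigwedge_{j=0}^k(c_j\cup d_j)(x,y_j)\wedge\bigwedge_{j=1}^k(p_j\cup q_j)(y_{j-1},y_j)\Big).$$
In a satisfying assignment, $\at{x,y_{j-1}}=c_{j-1}$ forces $\at{x,y_j}=c_j$, because $(c_{j-1},d_j,p_j)$ and $(c_{j-1},d_j,q_j)$ are both forbidden. Therefore, in $\fB$,
\begin{equation}\label{eq:fan}
\varphi_W(x,y,y')\text{ and }\at{x,y}=c_0\quad\Longrightarrow\quad\at{x,y'}=c_k.
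\end{equation}
On the other hand, all triangles $x,y_{j-1},y_j$ are allowed if we use the atoms $c_j,p_j$ throughout, and also if we use the atoms $d_j,q_j$ throughout.

\subsection{Components with the Identity Atom}

\begin{proposition}\label{prop:id}
If there is a walk from $(c,\id)$ to $(\id,c)$ for some atom $c\neq\id$, then $\csp(\fB)$ is NP-hard.
\end{proposition}
\begin{proof}
If $c\neq s$, then $(s,\id)\to(c,\id)$ with witnesses $p=c$ and $q=\id$, and $(\id,c)\to(\id,s)$ by skew-symmetry. So in any case there is a walk $W$ from $(s,\id)$ to $(\id,s)$. We claim that $s(y,y')\wedge\varphi_W(x,y,y')$ defines the relation
$$S:=\{(x,y,y')\mid\at{y,y'}=s\text{ and }x\in\{y,y'\}\}.$$
If the formula holds and $x\neq y$, then $\at{x,y}=s$, and~\eqref{eq:fan} gives $x=y'$. Conversely, let $\at{y,y'}=s$. If $x=y'$, start with $y_0=y$ and use (B3) to choose $y_1,\dots,y_k$ one after the other with $\at{x,y_j}=c_j$ and $\at{y_{j-1},y_j}=p_j$. Since $c_k=\id$, we end with $y_k=x=y'$. If $x=y$, start with $y_k=y'$ and go backwards, using the atoms $d_j,q_j$. Since $d_0=\id$, we end with $y_0=x=y$.

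Now we reduce from 3-colourability. Take variables $z_1,z_2,z_3$ that are pairwise related by $s$. For each vertex $v$ of the given graph, add the constraints $S(w_v,z_1,z_2)$ and $S(x_v,w_v,z_3)$ on new variables $w_v,x_v$. They express exactly that $x_v\in\{z_1,z_2,z_3\}$. For each edge $uv$, add $s(x_u,x_v)$. This instance is satisfiable if and only if the graph is 3-colourable.
\end{proof}

\begin{example}
If a triple $(c,c,c)$ is forbidden, then $(c,\id)\to(\id,c)$ with witnesses $p=q=c$. A single arc thus proves hardness for the algebra of the homogeneous universal triangle-free graph.
\end{example}

\subsection{Components without the Identity Atom}

In this subsection, $a$ and $b$ are distinct atoms, $C$ is a strong component that contains $(a,b)$ and $(b,a)$, and $\id$ occurs in no pair from $C$. We first show that the ends of a long fan can be placed freely.

\begin{lemma}\label{lem:long}
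For all $(c,d),(c',d')\in C$ there is a walk $W$ from $(c,d)$ to $(c',d')$ such that $\varphi_W(x,y,y')$ holds whenever $y\neq y'$ and $(\at{x,y},\at{x,y'})\in\{(c,c'),(d,d')\}$.
\end{lemma}
\begin{proof}
Choose $W$ so that it visits $(a,b),(b,a),(a,b),(b,a)$ in this order. It stays in $C$, so no $c_j$ equals $\id$. Suppose that $\at{x,y}=c$, $\at{x,y'}=c'$, and $y\neq y'$. Put $y_0=y$ and $y_k=y'$, and prescribe $\at{x,y_j}=c_j$ and $\at{y_{j-1},y_j}=p_j$. Whenever $p_j=\id$ we have $c_{j-1}=c_j$, and we identify $y_{j-1}$ with $y_j$. The sequence $c_0,\dots,c_k$ changes at least three times, so a path from $y$ to $y'$ with at least three edges remains. Hence the only fully coloured triangles through an inner point of this path are of the form $x,y_{j-1},y_j$. These are allowed, and (B2) applies. The case of $(d,d')$ is the same, with $d_j,q_j$ in place of $c_j,p_j$.
\end{proof}

For $\varepsilon\in\{0,1\}^n$, let $(c,d)^\varepsilon$ be the tuple obtained from $\varepsilon$ by writing $c$ for $0$ and $d$ for $1$.

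\begin{proposition}\label{prop:boolean}
For every $n$-ary polymorphism $f$ of $\fB$ there is an operation $f^*\colon\{0,1\}^n\to\{0,1\}$ such that for all $(c,d)\in C$ and $\varepsilon\in\{0,1\}^n$
$$F_f\big((c,d)^\varepsilon\big)=\begin{cases}\{c\}&\text{if }f^*(\varepsilon)=0,\\ \{d\}&\text{if }f^*(\varepsilon)=1.\end{cases}$$
\end{proposition}
\begin{proof}
Fix $\varepsilon$ and $(c,d),(c',d')\in C$. Let $x,y$ have type $(c,d)^\varepsilon$ and let $x',y'$ have type $(c',d')^\varepsilon$. It suffices to show that $\at{f(x),f(y)}=c$ implies $\at{f(x'),f(y')}=c'$.

Suppose first that $x=x'$ and that $y$ and $y'$ differ in every coordinate. The formula $\varphi_W$ from Lemma~\ref{lem:long} then holds for $(x_i,y_i,y_i')$ for every $i$. So it holds for $(f(x),f(y),f(y'))$, and~\eqref{eq:fan} gives the claim.

In general, use (B2) in each coordinate to join $x$ to $x'$ by a path with three new inner points and edges of type $(c,d)^\varepsilon$. This creates no triangle, even if $x_i=x_i'$. We obtain a sequence
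$$y,\ x,\ z^1,\ z^2,\ z^3,\ x',\ y'$$
in $B^n$ in which any two terms at distance two differ in every coordinate. Now apply the first case five times, to consecutive edges of this sequence.
\end{proof}

\section{From the Representation to the Atom Structure}\label{sec:select}

On a triple $t$ of three distinct atoms, the set $F_m(t)$ for a ternary polymorphism $m$ may still have several elements. We show that a consistent choice among them can be made by hand. This takes the place of Ramsey theory.

\begin{proposition}\label{prop:select}
Let $a,b$ be distinct atoms, let $C$ be a strong component that contains $(a,b)$ and $(b,a)$, and let $\mu$ be the majority or the minority operation. Suppose that $\fB$ has a ternary polymorphism $m$ with $F_m(t)=\{\mu(t)\}$ for all $(c,d)\in C$ and $t\in\{c,d\}^3$. Then $\fO$ has a ternary polymorphism that agrees with $\mu$ on $\{a,b\}^3$.
\end{proposition}

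We keep these assumptions throughout the section and write $F$ for $F_m$. Let
$$T:=\{t\in A_0^3\mid(c,d)\in C\text{ for all distinct }c,d\in[t]\}.$$
The first lemma lets us restrict our attention to $T$.

\begin{lemma}\label{lem:retract}
There are ternary polymorphisms $r_1,r_2,r_3$ of $\fO$ such that $r=(r_1,r_2,r_3)$ maps $A_0^3$ into $T$ and fixes every element of $\{a,b\}^3$.
\end{lemma}
\begin{proof}
Among all triples $r$ of polymorphisms that fix every element of $\{a,b\}^3$, such as the triple of projections, choose one that minimises $\sum_{t}|[r(t)]|$. Suppose that some $r(t)$ has distinct entries $c,d$ with $(c,d)\notin C$. Let $X$ be the set of pairs reachable from $C$. If $(d,c)\in X$, then by skew-symmetry there is a walk from $(c,d)$ to $C$, and so $(c,d)\notin X$. After possibly exchanging $c$ and $d$, we may therefore assume that $g_X(c,d)=d$.

Pick $j$ with $r_j(t)=d$ and put $r_i':=g_X(r_i,r_j)$ for $i=1,2,3$. These are polymorphisms by Lemma~\ref{lem:closed}. As $g_X$ is the first projection on $\{a,b\}$, the map $r'$ fixes every element of $\{a,b\}^3$. We have $[r'(u)]\subseteq[r(u)]$ for all $u$, and $c\notin[r'(t)]$. This contradicts the choice of $r$.
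\end{proof}

For $t\in T$, let $h(t)$ be the leftmost entry of $t$ that belongs to $F(t)$.

\begin{lemma}\label{lem:leftmost}
If $t,u,v\in T$ and $(t_i,u_i,v_i)\in H$ for $i=1,2,3$, then $(h(t),h(u),h(v))\in H$.
\end{lemma}
\begin{proof}
Let $R:=H\cap([t]\times[u]\times[v])$. We derive new elements of $R$ by the following rule.
\begin{itemize}
\item[$(*)$] Write three elements of $R$ as the rows of a matrix with columns $t',u',v'$. Then every element of $F(t')$ is the first entry of a triple in $R\cap(F(t')\times F(u')\times F(v'))$, and likewise for the other two columns.
\end{itemize}
Indeed, by (B3) every pair of type $t'$ in $B^3$ extends to a triangle with sides of types $t',u',v'$, and by (B1) the image of this triangle under $m$ is allowed. All columns lie in $T$, so a column with a repeated entry is simply evaluated by $\mu$. Below, a dot stands for an unspecified atom.

\medskip
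\underline{Claim:} $(h(t),h(u),\cdot)\in R$.

Let $i$ and $j$ be least with $t_i\in F(t)$ and $u_j\in F(u)$. The case $i=j$ is trivial, so by symmetry let $i<j$. By $(*)$ we have $(t_i,u_k,\cdot)\in R$ for some $k$ with $u_k\in F(u)$, and $k\geq j$. We are done unless $k>j$, that is, unless $(i,j,k)=(1,2,3)$. In this case apply $(*)$ to the rows
$$(t_1,u_1,\cdot),\quad(t_2,u_2,\cdot),\quad(t_1,u_3,\cdot).$$
If $\mu$ is the majority, then $u_2\in F(u)$ yields $(t_1,u_2,\cdot)\in R$. If $\mu$ is the minority, then $u_3\in F(u)$ yields $(t_2,u_3,\cdot)\in R$, and the rows $(t_1,u_3,\cdot)$, $(t_2,u_3,\cdot)$, $(t_2,u_2,\cdot)$ yield $(t_1,u_2,\cdot)\in R$. This proves the claim.

\medskip
Put $(c,d,e):=(h(t),h(u),h(v))$. By the claim and by symmetry, $R$ contains triples
$$(c',d,e),\quad(c,d',e),\quad(c,d,e').$$
If $\mu$ is the majority, these three rows yield $(c,d,e)\in R$.

Let $\mu$ be the minority. If $F(t)$, $F(u)$, and $F(v)$ are singletons, then $(c,d,e)\in R$ by $(*)$. So by symmetry assume that $F(t)$ contains some $x\neq c$. Then $t$ has three distinct entries. We may assume that $c'\neq c$, so $[t]=\{c,c',c''\}$, and $(c'',d'',\cdot)\in R$ for some $d''$. We apply $(*)$ four times. Whenever the first entries of the rows are $c,c',c''$, we order the rows so that the first column is $t$; this does not affect the values of $\mu$.
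$$\begin{array}{lllcl}
(c,d,e'), & (c',d,e), & (c'',d'',\cdot) & \text{yield} & (c,d'',\cdot);\\[2pt]
(c,d,e'), & (c,d'',\cdot), & (c'',d'',\cdot) & \text{yield} & (c'',d,e'')\text{ for some }e'';\\[2pt]
(c,d',e), & (c',d,e), & (c'',d,e'') & \text{yield} & (c,d',e'')\text{ and }(x,d',e'');\\[2pt]
(c,d',e''), & (c',d,e), & (x,d',e'') & \text{yield} & (c,d,e).
\end{array}$$
The last line uses $\mu(c,c',c')=c$ if $x=c'$, and $c\in F(t)$ if $x=c''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
The operation $h\circ r$ is conservative, and it preserves $H$ by Lemmas~\ref{lem:retract} and~\ref{lem:leftmost}. For $t\in\{a,b\}^3$ we have $h(r(t))=h(t)=\mu(t)$.
\end{proof}

\section{Proof of the Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:integral} we may assume that $\bA$ is integral. The operations in the first item are the Siggers polymorphisms of $\fO$. If there is one, then $\nsp(\bA)$ is in P by Theorem~\ref{thm:Bulatov} and Proposition~\ref{prop:easy}.

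Suppose that there is none. By Proposition~\ref{prop:easy} it remains to show that $\csp(\fB)$ is NP-hard. Theorem~\ref{thm:Bulatov} provides distinct atoms $a,b$ on which all polymorphisms of $\fO$ are projections. Let $C$ be the component from Corollary~\ref{cor:component}. If $\id$ occurs in $C$, then $C$ contains $(c,\id)$ and $(\id,c)$ for some $c\neq\id$, and Proposition~\ref{prop:id} applies.

Otherwise, consider the operations $f^*$ from Proposition~\ref{prop:boolean}. The map $f\mapsto f^*$ respects projections and composition, so its image is a clone of conservative operations on $\{0,1\}$. Since $C$ contains both $(a,b)$ and $(b,a)$, every $f^*$ commutes with exchanging $0$ and $1$. This excludes $\min$ and $\max$. Majority and minority are excluded by Proposition~\ref{prop:select} and the choice of $a$ and $b$. By Theorem~\ref{thm:Post}, every $f^*$ is a projection. Hence all polymorphisms of $\fB$ preserve the $6$-ary relation given by
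$$(\at{x_1,y_1},\at{x_2,y_2},\at{x_3,y_3})\in\{(a,b,b),(b,a,b),(b,b,a)\},$$
which is therefore pp-definable by Theorem~\ref{thm:BN}. Replacing each Boolean variable by a pair of variables reduces the NP-hard problem positive 1-in-3-SAT~\cite{Schaefer} to $\csp(\fB)$.
\end{proof}

\begin{remark}
For integral $\bA$, it is also shown in~\cite{BK} that in the hard case some two-element quotient of a subalgebra of a finite power of the polymorphism algebra of $\fB$ has only projections as operations. Our proof gives this too. If $\id$ does not occur in $C$, take the subalgebra $a\cup b$ of $B^2$ with the classes $a$ and $b$.

If $\id$ occurs in $C$, take $s\cup\id$ with the classes $s$ and $\id$. To verify this, let $f$ be an $n$-ary polymorphism, and call $z^1,z^2,z^3\in B^n$ a \emph{frame} if any two of them have type $(s,\dots,s)$. Since $f$ preserves $S$ and $s$, it maps $\prod_j\{z^1_j,z^2_j,z^3_j\}$ to $\{f(z^1),f(z^2),f(z^3)\}$ and acts there as an idempotent polymorphism of $K_3$. Such a polymorphism is a projection~\cite{GL}, say to coordinate $i$. Frames that share two members give the same $i$. By (B2), any two frames are linked by exchanging one member at a time, through a third frame that is $s$-related to both. So $i$ depends only on $f$. If $x,y$ has a type in $\{s,\id\}^n$, choose a frame with $z^1=x$ and with $z^2_j=y_j$ whenever $y_j\neq x_j$. It shows that $\at{f(x),f(y)}=\at{x_i,y_i}$.
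\end{remark}

\section{Connection to List Homomorphisms and Edge Colourings}\label{sec:connection}

The setting of Section~\ref{sec:flex} is due to Bodirsky and Kn\"auer~\cite{BK}. So is the plan of showing that the polymorphisms of $\fB$ act on $\{a,b\}$ and then applying Post's theorem. What differs is how this plan is carried out.

The main source of ideas is the classification of list homomorphism problems for digraphs by Hell and Rafiey~\cite{HR}. They use a skew-symmetric digraph on pairs, call $a,b$ \emph{invertible} if $(a,b)$ and $(b,a)$ lie in one strong component, and read off a binary polymorphism from the components. They also define majority polymorphisms by taking the first argument that passes a test, and the majority case of the claim in Lemma~\ref{lem:leftmost} parallels their argument. Their templates have a binary relation, and minority operations play no role there. For the ternary relation $H$ we need in addition implication~\eqref{eq:mix} and the minority case of Lemma~\ref{lem:leftmost}, and our test comes from a polymorphism of an infinite structure. Preparing the arguments of a ternary operation with a binary one, as in Lemma~\ref{lem:retract}, is a familiar device for conservative clones~\cite{Bulatov} and also appears in~\cite{BK}. Results on binary conservative structures were applied to atom structures in~\cite{BKcons}, in order to study $k$-consistency.

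Fans play the part of the signal senders of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} and of the colour-equality gadgets of Barsukov, Mottet, and Perinti~\cite{BMP}. Chains of implications between orbits of pairs were also used by Wrona~\cite{Wrona}. The relation $S$ in Proposition~\ref{prop:id} is a version of the basic hard relation for equality constraint languages~\cite{BodKara}.

\section{Conclusion}

We proved the dichotomy for symmetric relation algebras with a flexible atom by elementary arguments about a digraph with $|A_0|^2$ vertices. The same walks that handle the identity atom also make all polymorphisms act on the critical pair of atoms. Symmetry enters through the invariance of $H$ under permutations, which lets us arrange all triangles of a walk around a single point. Bodirsky and Kn\"auer~\cite{BK} conjecture that Theorem~\ref{thm:main} remains true if either symmetry or the flexible atom is dropped. In both cases they name the Ramsey-theoretic part of their proof as an obstacle, so it would be interesting to know whether the pair digraph helps with these conjectures.

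\end{document}
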